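\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\newcommand{\HH}{\mathbb H}
\newcommand{\Li}{\mathcal L^{-1}}

\begin{document}

\title[Uniform asymptotics for the zeros]{A uniform asymptotic formula for the zeros of the deformed exponential function, and Sokal's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_k(q)=-kq^{1-k}w_k(q)$ be the $k$-th zero of $\sum_{n\ge0}q^{n(n-1)/2}x^n/n!$. We find the asymptotics of $w_k$ as $k\to\infty$, uniformly in the whole disc $|q|<1$. This decides three conjectures of Sokal for all large $k$. The function $w_k$ is holomorphic in the disc and all its Taylor coefficients are positive, as he predicted. His strongest conjecture is false: $1-1/w_k$ has a negative coefficient, and the first one has index of exact order $k$.
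\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the deformed exponential function
\[
f(x)=f(x;q)=\sum_{n=0}^\infty\frac{x^n}{n!}q^{n(n-1)/2},\qquad |q|<1,
\]
the entire solution of $y'(x)=y(qx)$, $y(0)=1$. For its role in graph enumeration, lattice gases and function theory, see Sokal \cite{sokal}.

When $0<q<1$ the zeros are simple and negative \cite{morris,iserles}, say $0>x_1>x_2>\cdots$. Sharpening a result of Langley \cite{langley}, Zhang \cite{zhang} proved for each such $q$ that
\[
x_k=-kq^{1-k}\bigl(1+g(q)k^{-2}+o(k^{-2})\bigr),\qquad g(q)=\sum_{n\ge1}\sigma(n)q^n,
\]
where $\sigma$ is the sum-of-divisors function. Wang and Zhang \cite{wang} continued this expansion to all orders, again for fixed $q\in(0,1)$. For fixed complex $q$, Eremenko \cite{eremenko} found the leading term and deduced that all but finitely many zeros are simple. The case of fixed $k$ and $q\to1^-$ is treated in \cite{dovgal}.

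Sokal's conjectures require uniformity in $q$. Near $q=0$ write
\[
x_k=-kq^{1-k}w_k(q),\qquad w_k(q)=1+\sum_{n\ge1}a_{k,n}q^n,\qquad \frac1{w_k(q)}=1-\sum_{n\ge1}\hat a_{k,n}q^n .
\]
In the form recorded by Kuznetsov \cite{kuz}, the conjectures say that for every $k\ge1$:
\begin{itemize}
\item[(S1)] both series converge for $|q|<1$;
\item[(S2)] $a_{k,n}\ge0$ for all $n$;
\item[(S3)] $\hat a_{k,n}\ge0$ for all $n$.
\end{itemize}
Here (S3) implies (S2), which implies (S1). Sokal checked the signs for $k=1$, $n\le65535$, and Kuznetsov for all $k$ and $n\le300$; see \cite{kuz}. The analogue of (S3) for the leading root of the partial theta function is a theorem \cite{sokaltheta}. Sokal also conjectured that the zeros are always simple and of distinct moduli. Special cases are in \cite{eremenko,dyachenko}. To our knowledge, none of (S1)--(S3) has been decided for any $k$.

Let $\ell=\ell(k,q)$ be the length of a shortest nonzero vector of the lattice $\mathbb Z\log(qe^{-1/k})+2\pi i\mathbb Z$, with $\ell=2\pi$ at $q=0$. Then $k\ell\ge1$, and $k\ell$ stays bounded only within distance $O(1/k)$ of roots of unity of bounded order. For $m\ge1$, put $h=\pi/m$ and define $\Phi_m$ on $\HH=\{\Re\kappa>0\}$ by
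\[
\kappa=\gamma(1+h\gamma\cot h\beta),\qquad
\Phi_m(\kappa)=\log\frac{h\gamma}{\kappa\sin h\beta}+\gamma(h\beta\cot h\beta-1),
\]
where $\gamma=1-\beta$ and $0<\Re\beta<1$. The logarithm vanishes at $\kappa=\infty$. Lemma \ref{profile} justifies this definition.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that, for $k\ge k_0$, the function $w_k$ is holomorphic and zero-free in $|q|<1$, and $x_k(q)$ is a simple zero of $f$ whenever $0<|q|<1$. With an absolute implied constant,
\[
x_k=-kq^{1-k}\Bigl(1+g(qe^{-1/k})k^{-2}+O\bigl((k\ell)^{-3}\bigr)\Bigr),\qquad |q-1|\ge\frac1{2k}.
\]
If $\omega$ is a fixed primitive $m$-th root of unity, then uniformly on bounded subsets of $\HH$,
\[
\log w_k(\omega e^{-\kappa/k})=\Phi_m(\kappa)+O(k^{-1}\log k).
\]
\end{theorem}

\begin{corollary}\label{cor}
For every $0<|q|<1$, fewer than $k_0$ zeros of $f$, counted with multiplicity, fail to be simple.
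\end{corollary}

\begin{theorem}\label{pos}
For all sufficiently large $k$ we have $a_{k,n}>0$ for every $n\ge1$.
\end{theorem}

\begin{theorem}\label{neg}
There are constants $0<C_1<C_2$ such that, for all sufficiently large $k$, we have $\hat a_{k,n}>0$ for every $n\le C_1k$ and $\hat a_{k,n}<0$ for some $n\le C_2k$. In particular, {\rm(S3)} is false.
\end{theorem}

Thus (S1) and (S2) hold, and (S3) fails, for all but finitely many $k$. We do not compute the thresholds, so we give no explicit pair with $\hat a_{k,n}<0$. The remaining values of $k$ and the separation of moduli are left open.

The reason for Theorem \ref{neg} is simple. The profile $1-e^{-\Phi_1}$ at $q=1$ has a singularity of order $5/3$. The profile $1-e^{-\Phi_2}$ at $q=-1$ has a stronger one, of order $3/2$, on the imaginary axis. Nonnegative coefficients do not allow this.

As in \cite{eremenko,zhang,kuz}, we centre the series at its $k$-th term and compare it with a theta function. Contour integrals and saddle points were applied to $f$, for fixed real $q$, in \cite{grabner,dgt}. The coefficients are extracted by the circle method.

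\section{Proof of the results}

Throughout, $k$ is large. We use two known results.

\begin{proposition}[{\cite{morris}; Sokal, see \cite[Theorem 1]{kuz}}]\label{known}
For $0<q<1$ we have $f(x)=\prod_k(1-x/x_k)$. For $0<|q|<1/5$, $x_k$ is the only zero in the annulus $(k-1)|q|^{3/2-k}<|x|<k|q|^{1/2-k}$.
\end{proposition}

\begin{proposition}[Jacobi's triple product, \cite{hardy}]\label{jacobi}
For $|Q|<1$,
\begin{align*}
\vartheta(u)&:=\sum_{s\in\mathbb Z+1/2}(-1)^{s-1/2}Q^{(s^2-1/4)/2}e^{su}\\
&=2\sinh\frac u2\prod_{n\ge1}(1-Q^n)(1-Q^ne^u)(1-Q^ne^{-u}).
\end{align*}
In particular $\vartheta$ is odd and $\vartheta'''(0)/\vartheta'(0)=\frac14-6g(Q)$.
\end{proposition}

\subsection{The limit profiles}

Fix $m$, write $\Phi=\Phi_m$, and put
\[
\alpha=h\beta,\qquad D=1-\alpha\cot\alpha,\qquad W_\pm=h\gamma(\cot\alpha\pm i).
\]
Direct calculation gives
\begin{equation}\label{ident}
(1+\kappa)\beta=1-\gamma^2D,\quad \frac{d\kappa}{d\gamma}=(1+W_+)(1+W_-),\quad \frac{dW_\pm}{d\gamma}=\frac{W_\pm(1+W_\mp)}\gamma,
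\end{equation}
and, for $\gamma=a+ib$,
\begin{equation}\label{rek}
\Re\kappa=a+h\,\frac{(a^2-b^2)\sin2h(1-a)-2ab\sinh2hb}{\cosh2hb-\cos2h(1-a)}.
\end{equation}
Define
\[
z_\pm=\frac{W_\pm}\kappa=\frac{e^{\pm i\alpha}}{\cos\alpha+\beta(\alpha^{-1}\sin\alpha-\cos\alpha)},\qquad d_\pm=\kappa+\frac1{z_\pm}=\frac{1+W_\pm}{z_\pm},
\]
\[
\psi_\pm(z)=(z-1)(\Phi\pm ih)-\tfrac12\kappa(z-1)^2+z-1-z\log z .
\]
With $\log z_\pm$ vanishing at $\kappa=\infty$, one has $\Phi=\kappa(z_\pm-1)+\log z_\pm\mp ih$. Also
\[
z_+-z_-=2ih\gamma/\kappa\ne0,\qquad (z_++\tfrac12\kappa z_+^2)-(z_-+\tfrac12\kappa z_-^2)=2ih .
\]
These identities and \eqref{ident} give
\begin{equation}\label{saddle}
\psi_\pm'(z_\pm)=0,\quad \psi_\pm''(z_\pm)=-d_\pm,\quad \psi_+(z_+)=\psi_-(z_-),\quad \Phi'(\kappa)=\frac1\gamma-1-\frac1\kappa .
\end{equation}
Let $v(z)=\Re\psi_\pm(z)$ for $\pm\Im z\ge0$, with the principal logarithm, and let $v_0=\Re\psi_\pm(z_\pm)$. For $\Re z>0$ and $\Re\kappa\ge0$ we have $\Re\psi_\pm''<0$. So in this half-plane $\Re\psi_\pm$ is \emph{strictly concave horizontally and strictly convex vertically}.

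For $m=2$, let $b_0>0$ solve $hb_0(1+\tanh hb_0)=1$, and put $\theta_0=hb_0^2\approx0.26$ and $\Sigma=[-i\theta_0,i\theta_0]$.

\begin{lemma}\label{profile}
{\rm(a)} The map $\beta\mapsto\kappa$ takes $\Omega=\{0<\Re\beta<1,\ \Re\kappa>0\}$ conformally onto $\HH$, and its inverse is continuous on $\overline\HH$. On $\overline\Omega$, the derivative $d\kappa/d\gamma$ vanishes only in two cases. If $m=2$, it has simple zeros at $\kappa=\pm i\theta_0$, $\gamma=\pm ib_0$. If $m=1$, it vanishes at $\kappa=\gamma=0$, and there
\begin{equation}\label{cusp}
\kappa\sim\pi^2\gamma^3/3,\qquad e^{-\Phi_1}=e\kappa\bigl(1+O(|\kappa|^{2/3})\bigr).
\end{equation}

{\rm(b)} If $\kappa\in\overline\HH$ and $\eta=1/(m|1+\kappa|)$ is small, then, with absolute constants,
\[
z_\pm=1\pm\frac{ih}{1+\kappa}+O\Bigl(\frac{h^2}{|1+\kappa|^3}\Bigr),\qquad \Phi=\frac{h^2}{6(1+\kappa)^2}+O(\eta^4).
\]

{\rm(c)} Let $m\ge2$. If $m=2$ and $\kappa\in\Sigma$, then $\pm z_\pm\in i(0,\infty)$ and $1+W_\pm\ge0$. For every other $\kappa\in\overline\HH$ we have $\Re z_\pm>0$ and $\pm\Im z_\pm>0$.
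\end{lemma}

\begin{proof}
(a) By \eqref{rek}, $\Re\kappa\le0$ on both edges of the strip $0<\Re\beta<1$, and also inside it when $|b|$ is large. (For $m=1$ use $|\sin2h(1-a)|\le2\pi a$.) The only pole in the closed strip is the simple pole $\beta=0$. Hence $\Omega\to\HH$ is proper of degree one. The inverse extends continuously because the fibres are discrete. A critical point on $\partial\Omega$ inside the strip would contradict injectivity.

On the left edge $\Re\kappa\le-1$. On the right edge $\gamma=ib$, and for $m\ge3$ we have $\Re\kappa<0$ unless $b=0$. For $m=1,2$ we have $\kappa=i\theta(b)$, where $\theta$ equals $b(1-\pi b\coth\pi b)$ and $b(1-hb\tanh hb)$ respectively. Points with $\theta'>0$ lie on $\partial\Omega$, and points with $\theta'<0$ do not. For $m=1$, $\theta'<0$ when $b\ne0$. For $m=2$, $W_\pm=-hb(\tanh hb\pm1)$. So by \eqref{ident}, $\theta'$ is positive on $(-b_0,b_0)$, has simple zeros at $\pm b_0$, and is negative elsewhere. Formula \eqref{cusp} is a Taylor expansion.

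(b) By Rouch\'e's theorem, the first equation in \eqref{ident} has a unique root $\beta=(1+O(\eta^2))/(1+\kappa)$. By continuation from infinity this root is $\beta(\kappa)$. Now use $z_\pm=1\pm i\alpha+O(|\alpha^2\beta|)$ and $\Phi=\alpha^2/6+O(\alpha^4)$.

(c) The statement on $\Sigma$ follows from the formulas in (a). Off $\Sigma$ we continue from $\kappa=\infty$, where (b) applies. By \eqref{ident}, the function $\frac12\sum_\pm(W_\pm+W_\pm^2/2)$ has $\kappa$-derivative $h\cot\alpha$, and it vanishes at $\kappa=0$. Therefore
\[
\Re\bigl(z_\pm+\tfrac12\kappa z_\pm^2\bigr)=h\int_0^1\Re\cot\bigl(h\beta(s\kappa)\bigr)\,ds>0 .
\]
This excludes $\Re z_\pm=0$. If $z_+$ were real, it would maximize $v$ on $(0,\infty)$. But $z_-$ is the strict minimum of $\Re\psi_-$ on its vertical line, so $v_0\le v(\Re z_-)\le v_0$ would force $z_-=z_+$. The same argument applies to $z_-$.
\end{proof}

\subsection{A contour integral}

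Put $G(s)=\sqrt{2\pi}\,k^{k+s}e^{-k}/\Gamma(k+s+\frac12)$ and
\[
F(u)=\sum_{s\in\mathbb Z+1/2}(-1)^{s-1/2}q^{(s^2-1/4)/2}G(s)e^{su}.
\]
For $q\neq0$ this is $f(-kq^{1-k}e^u)$ times a zero-free factor. If $q=\omega e^{-\kappa/k}$ with $\omega$ a primitive $m$-th root of unity, then
\begin{equation}\label{series}
F(u)=e^{\kappa/8k}\sum_s\chi(s)e^{-\kappa s^2/2k+su}G(s),\qquad \chi(n+\tfrac12)=(-1)^n\omega^{n(n+1)/2}.
\end{equation}
The function $\chi$ is odd and $\chi(s+m)=-\chi(s)$. For odd $j$ put $\chi_j=m^{-1}\sum_{0<s<m}\chi(s)e^{-ijhs}$. Then $\chi_{-j}=\chi_{j+2m}=-\chi_j$. Expanding $|\chi_j|^2$, as for a Gauss sum, gives $|\chi_j|=m^{-1/2}$. The kernel
\[
K(s)=\frac1{1+e^{2\pi is}}\sum_{j=1,3,\dots,2m-1}\chi_je^{ijhs}
\]
is even and has residue $-\chi(s)/2\pi i$ at each half-integer $s$. So the terms of \eqref{series} inside a positively oriented loop add up to
\begin{equation}\label{loop}
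-e^{\kappa/8k}\oint K(s)e^{-\kappa s^2/2k+su}G(s)\,ds .
\end{equation}
Our loops will stay at distance at least $1/4$ from the poles of the integrand. At that distance from the half-integers, $|K(s)|\le C\sqrt m\,e^{-h|\Im s|}$.

Put $s=k(z-1)$. By Stirling's formula and the reflection formula,
\begin{equation}\label{upper}
I(z):=K(s)e^{-\kappa s^2/2k+s\Phi}G(s)=O\bigl(\sqrt m\,e^{kv(z)}\bigr)
\end{equation}
on such loops. The terms of the sum in \eqref{series}, at $u=\Phi$, obey the same bound. For $\pm\Im s\ge1$ and $|\arg z|\le3\pi/4$,
\begin{equation}\label{local}
I(z)=\chi_1e^{k\psi_\pm(z)}\bigl(1+O(1/|kz|)+O(me^{-2h|\Im s|})\bigr).
\end{equation}
For $m=1$ we have $K=\chi_1/(2\cos\pi s)$. The reflection formula then gives \eqref{local}, without its last term, in every closed sector that avoids the positive axis. Here $\psi_\pm$ is continued across the negative axis.

\subsection{Away from roots of unity of small order}

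Write
\[
Q=qe^{-1/k},\qquad\delta=-\log|Q|\ge1/k,\qquad\eta=1/(k\ell),\qquad H=\delta/\ell^2 .
\]
Minkowski's theorem gives $H\ge1/8$. If $\delta\le2$, then $\ell\le4<2\pi$. A shortest vector then yields a representation $q=\omega e^{-\kappa/k}$ with
\[
Q=\omega e^{-A},\qquad A=(1+\kappa)/k,\qquad\ell=m|A|,\qquad\Re(h^2/A)=\pi^2H .
\]
So $\eta$ has the same meaning as in Lemma \ref{profile}.

\begin{lemma}\label{theta}
For $|u|\le\ell/2$ we have $\vartheta^{(j)}(u)=O_j(\ell^{1-j}|\vartheta'(0)|)$. In particular $g(Q)=O(\ell^{-2})$. If $\delta\le2$, then $|\vartheta'(0)|\ge ce^{-\pi^2H/2}$ and
\begin{equation}\label{gQ}
g(Q)=\frac{h^2}{6A^2}\bigl(1+O(e^{-4\pi^2H})\bigr)-\frac1{2A}+\frac1{24}.
\end{equation}
\end{lemma}

\begin{proof}
For $\delta>2$ use Proposition \ref{jacobi}. For $\delta\le2$, Poisson summation gives
\[
\vartheta(u)=2e^{A/8}\sqrt{2\pi/A}\;e^{u^2/2A}\sum_{j=1,3,5,\dots}\chi_je^{-j^2h^2/2A}\sinh(ijhu/A).
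\]
Here $|h/A|=\pi/\ell$ and $\ell^2/|A|\le8$. Since $\sum_{j=3,5,\dots}je^{-(j^2-1)\pi^2/16}<1/2$, the first term dominates in $\vartheta'(0)$. Thus $|\vartheta'(0)|\asymp\ell^{-3/2}e^{-\pi^2H/2}$, and $|\vartheta(u)|\le C\ell|\vartheta'(0)|$ for $|u|\le\ell$. Cauchy's estimates and Proposition \ref{jacobi} give the rest.
\end{proof}

\begin{lemma}\label{minor}
If $\ell>\frac12k^{-3/5}$, then $F$ has exactly one zero in $|u|\le k^{-2/3}$, counted with multiplicity. It equals $k^{-2}g(Q)+O(\eta^3)$.
\end{lemma}

\begin{proof}
Write $G(s)=G(0)e^{-s^2/2k}R(s)$ and $R(s)=\sum\rho_js^j$. By Stirling's series, the first three Taylor coefficients of $\log R$ are
\[
-\frac1{24k^2}+O(k^{-4}),\qquad O(k^{-3}),\qquad\frac1{6k^2}+O(k^{-4}),
\]
and the $j$-th is $O(k^{1-j})$ for $j\ge3$. So $\rho_1$ and $\rho_3$ have the displayed values, $\rho_j=O_j(k^{-\lceil2j/3\rceil})$, and $R$ is bounded for $|s|\le k^{2/3}$. We claim that for a large fixed $N$ and $|u|\le2k^{-2/3}$,
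\begin{equation}\label{taylor}
\widetilde F(u):=\frac{e^{1/8k}F(u)}{G(0)\vartheta'(0)}=\sum_{j<N}\rho_j\frac{\vartheta^{(j)}(u)}{\vartheta'(0)}+O(k^{-10}).
\end{equation}
For $\delta>2$ this follows by taking absolute values in the series.

For $\delta\le2$ put $T=\lfloor k^{0.62}\rfloor$, so that $\delta T^2\ge ck^{0.04}H$. For real $s$ we have $|G(s)|\le C\exp(-\frac13\min(s^2/k,|s|))$. Hence the terms with $|s|>T$ contribute $O(k^Ce^{-\delta T^2/4})$ to the series on either side, which is negligible against $\vartheta'(0)$.

The remaining difference is a constant multiple of the integral of
\[
K(s)e^{-As^2/2+su}\Bigl(R(s)-\sum_{j<N}\rho_js^j\Bigr)
\]
around the rectangle $|\Re s|\le T$, $|\Im s|\le h\Re(1/A)$. Note that $\pi/8\le h\Re(1/A)\le\pi/\ell<T$. On the horizontal sides, $-h|\Im s|-\frac12\Re(As^2)$ is largest at $s=\pm ih/A$, where it equals $-\pi^2H/2$. By convexity the same bound holds on each half of the vertical sides. The last factor of the integrand is $O(k^{-0.04N})$, and $m\le\sqrt{8k}$. Lemma \ref{theta} now gives \eqref{taylor}.

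Since $k^{-2/3}=o(\ell)$, we get $\widetilde F'=1+o(1)$ for $|u|\le k^{-2/3}$. Next, $\vartheta$ is odd and $k^{-3}\ell^{-5}=O(1)$, so
\begin{align*}
\widetilde F(0)&=\rho_1+\rho_3(\tfrac14-6g(Q))+O(k^{-4}\ell^{-4}+k^{-5}\ell^{-6}+k^{-6}\ell^{-8})\\
&=-k^{-2}g(Q)+O(\eta^3).
\end{align*}
Hence there is exactly one zero, and it is $O(\eta^2)$. For $u=O(\eta^2)$,
\[
\widetilde F'(u)=1+O(k^{-2}\ell^{-2}+k^{-3}\ell^{-4}+k^{-4}\ell^{-6})=1+O(\eta),
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{middle}
There is an absolute constant $M$ such that, if $M/k<\ell<k^{-3/5}$, then $F$ has exactly one zero in $|u-\Phi|\le1/k$, counted with multiplicity. It equals $k^{-2}g(Q)+O(\eta^3)$.
\end{lemma}

\begin{proof}
Now $k^{-2/5}<\eta<1/M$ and $H\ge k^{1/5}$. By Lemma \ref{profile}(b),
\[
\pm hk\Im z_\pm\ge H,\qquad v_0=O(\eta),\qquad d_\pm=(1+\kappa)(1+O(\eta)).
\]
Apply \eqref{loop} to the rectangle with horizontal sides through $z_\pm$ and vertical sides at $\Re z=1\pm\frac12+O(1/k)$. For real $z\ge0$ with $|z-1|\ge0.4$ we have $v(z)\le v_0-c|z-1|$. By horizontal concavity and vertical convexity, the vertical sides and the omitted terms contribute $O(e^{k(v_0-c)})$.

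On the horizontal sides $v\le v_0-|z-z_\pm|^2/4$, and the last error in \eqref{local} is smaller than any power of $1/k$. The factor $e^{s(u-\Phi)}$ is bounded, and so are the derivatives of $\psi_\pm$ of order at least three. Expand the non-Gaussian factors about $z_\pm$ to a large fixed order and integrate term by term. The remainder is negligible because $|d_\pm|\le Ck^{2/5}$. Up to a nonzero constant, this gives
\[
F(u)=\sum_\pm\pm d_\pm^{-1/2}e^{k(z_\pm-1)(u-\Phi)}\bigl(1+O(1/k)\bigr).
\]
Since $|z_+-z_-|\asymp\eta$, Rouch\'e's theorem gives exactly one zero, and
\[
u-\Phi=\frac{\log(d_+/d_-)+O(1/k)}{2k(z_+-z_-)}=-\frac{1+O(\eta)}{2k(1+\kappa)}+O\Bigl(\frac1{k^2\eta}\Bigr).
\]
Compare this with Lemma \ref{profile}(b) and \eqref{gQ}.
\end{proof}

\subsection{Near roots of unity of small order}

Here $\omega$ and $m$ are fixed and $\kappa$ is bounded. For $m\ge2$ the parameter space is $\overline\HH$. For $m=1$ we write $\kappa=|\kappa|e^{i\phi}$ and use the parameter space $(|\kappa|,\phi)\in[0,\infty)\times[-\frac\pi2,\frac\pi2]$. In that case we also use the variable $Z=|\kappa|z$. Up to an additive constant, $|\kappa|v(z)$ equals
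\[
V(Z)=\Re\bigl(BZ-\tfrac12e^{i\phi}Z^2-Z\log(-Z)\bigr),\qquad B=\Phi+\kappa+1+\log|\kappa| .
\]
By \eqref{cusp} this has a limit as $|\kappa|\to0$, with $B=-i\phi$. In the limit the two saddles merge into a double saddle at $Z=-e^{-i\phi}$.

The local sectors at a saddle in which $v>v_0$ will be called \emph{hills}, and those in which $v<v_0$ \emph{valleys}.

\begin{lemma}\label{contour}
For every parameter value there is a loop that winds once around $\{z\ge0:v(z)\ge v_0\}$, passes once through each saddle from one valley to another, and satisfies $v<v_0$ elsewhere. For $m=1$ the saddles are off $[0,\infty)$, and the statement is understood in the variable $Z$.
\end{lemma}

\begin{proof}
Let $m\ge2$. Take the rectangle with horizontal sides through $z_\pm$, left side on the imaginary axis, and right side far away. On the left side, $v(ib)$ equals $\frac12b^2\Re\kappa+(\frac\pi2-h)|b|$ plus an affine function, so it is convex. By Lemma \ref{profile}(c) and horizontal concavity, the rectangle works unless $m=2$ and $\kappa\in\Sigma$.

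In that case $v=v_0$ on the imaginary axis. There the horizontal derivative of $v$ is $\Re\Phi+b\Im\kappa-\log|b|$. It vanishes at $z_\pm$, and it decreases in $|b|$ between the origin and $z_\pm$, because $1+W_\pm\ge0$. So it is positive between the saddles, and we push the left side slightly to the left.

Let $m=1$. The function $V$ is harmonic off the ray $[0,\infty)$ and strictly concave on it. It is superharmonic in the plane, since its nonharmonic part near the ray is $-\pi|\Im Z|$. Let $V_0$ be the level of the saddles. Then:
\begin{itemize}
\item $\{V<V_0\}$ has no bounded component, by the minimum principle.
\item $\{V>V_0\}$ has at most one bounded component, since such a component must meet the ray.
\item $\{V>V_0\}$ has at most two unbounded components, since the quadratic term dominates on large circles.
\end{itemize}
Suppose that the saddles are off the ray. Form a graph by joining each critical point of level $V_0$ to the components of $\{V>V_0\}$, with one edge for each hill. A cycle in this graph would enclose a valley, which is impossible. So the number of components exceeds the total multiplicity of these critical points. Hence there are exactly three components, there are no further such critical points, and the graph is a tree. One component $\mathcal B$ is bounded, and it contains the nonempty set $\{Z\ge0:V>V_0\}$.

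A simple saddle either has a hill in $\mathcal B$ or has both hills in unbounded components. Each alternative persists under small changes of the parameter, because connecting paths persist. For $\kappa>0$ the saddles are conjugate and nonreal, so both have a hill in $\mathcal B$. This remains true along any path of parameters $\kappa\neq0$, as long as the saddles avoid the ray.

Suppose one of them reaches the ray for the first time. It then maximizes $V$ on the ray, so $\{V>V_0\}$ has no bounded component. The other saddle is a different point, so it is off the ray. Its hills lie in unbounded components, both at this moment and just before, which is a contradiction.

So each saddle has exactly one hill in $\mathcal B$. This also holds for the double saddle, whose three hills lie in different components. At its other points $\partial\mathcal B$ is locally an arc separating $V>V_0$ from $V<V_0$; on the ray this holds because $V$ is horizontally monotone there. As $\mathcal B$ has no holes, $\partial\mathcal B$ is a Jordan curve. Push it slightly outwards, keeping the saddles fixed.
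\end{proof}

\begin{lemma}\label{chart}
Put $y=k(z_+-z_-)(u-\Phi)$. Every parameter value has a neighbourhood in which, uniformly for $\kappa\in\HH$ and $|y|\le k^{1/10}$, the function $F$ is a zero-free multiple of
\[
e^{y-y_0}(1+o(1))-1+o(1)\qquad(k\to\infty).
\]
Here $y_0=y_0(k,\kappa)=O(\log k)$ is continuous in $\kappa$.
\end{lemma}

\begin{proof}
Use the loop of Lemma \ref{contour}, adjusted near the saddles as the parameter varies, and crossing the positive axis at integer values of $s$. By \eqref{upper}, the omitted terms and the parts of the loop away from the saddles are negligible. They are smaller than $e^{kv_0}$ by a factor $e^{-ck}$, or $e^{-ck/|\kappa|}$ when $m=1$.

It suffices to show that each saddle contributes $A_\pm e^{k(z_\pm-1)(u-\Phi)}(1+o(1))$, where $e^{-kv_0}|A_\pm|$ is not exponentially small and $A_+/A_-$ has a continuous logarithm of size $O(\log k)$. At simple saddles this is Laplace's method applied to \eqref{local}. By Lemma \ref{profile}(a), two cases remain.

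\emph{The case $m=1$, $|\kappa|\to0$.} Define $\xi$ by $\kappa z=\frac12(W_++W_-)+i\pi\gamma\xi$, so that the saddles are $\xi=\pm1$. By \eqref{cusp}, $\arg\gamma=\phi/3+o(1)$ and
\[
\frac{d\psi_+}{d\xi}=\frac{3\pi i}2(1-\xi^2)(1+o(1)),
\]
where $o(1)$ tends to zero with $|\kappa|+|\kappa z+1|$. The hills of the double saddle have directions $\arg\xi=\pi/6$, $5\pi/6$, $-\pi/2$. For $\phi=0$, symmetry shows that the last one lies in $\mathcal B$. By persistence this holds for all $\phi$.

So the loop joins the valleys $\arg\xi=-\pi/6$ and $7\pi/6$. Deform it to pass through $\xi=1$, then $\xi=i$, then $\xi=-1$, with $v<v_0$ elsewhere and with straight tails. On the tails the integrand decays like $e^{-ck|\xi|^3}$. The factor $e^{k(z-z_\pm)(u-\Phi)}$ equals $e^{y(\xi\mp1)/2}$. Thus Laplace's method in $\xi$ applies uniformly, and $A_+/A_-$ has a bounded logarithm. On the remote part of the loop, $e^{s(u-\Phi)}$ is at most $\exp(Ck^{1/10}|\kappa|^{-1/3})$, which is harmless.

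\emph{The case $m=2$, $\kappa\to i\theta_0$.} (The point $-i\theta_0$ follows by conjugation.) The saddle $z_-$ is simple, and $z_+\to i/\theta_0$. By \eqref{ident}, $(1+W_+)^2\sim2i(\kappa-i\theta_0)/b_0$, and $1+W_+\ge0$ on $\Sigma$. Hence $\arg d_+\in[-\pi/2,0]+o(1)$. With $\xi=z-z_+$,
\[
\psi_+(z)-\psi_+(z_+)=-\tfrac12d_+\xi^2+\xi^3/(6z_+^2)+O(\xi^4).
\]
The loop joins the valleys $\arg\xi=-2\pi/3$ and $0$. Near $z_+$ we may therefore use the rays $\arg\xi=-4\pi/5$ and $\pi/12$. On both rays the quadratic and cubic terms have negative real parts comparable to their moduli.

Put $\xi=\lambda x$, $p=kd_+\lambda^2/2$ and $r=-k\lambda^3/(2z_+^2)$, with $\lambda>0$ chosen so that $|p|+|r|=1$. Then $ck^{-1/2}\le\lambda\le Ck^{-1/3}$. The local integral is $\lambda(J(p,r)+o(1))$, where $J=\int e^{-px^2-rx^3/3}dx$ along the two rays. The pair $(p,r)$ is close to the compact contractible set
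\[
|p|+r=1,\qquad r\ge0,\qquad-\pi/2\le\arg p\le0 .
\]
On this set $J$ is a Gaussian integral if $r=0$. Otherwise it is a nonzero multiple of $\operatorname{Ai}(e^{2\pi i/3}p^2r^{-4/3})$. The Airy function vanishes only on the negative axis, so $J\ne0$. Thus $\log J$ is bounded near this set, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Where Lemmas \ref{minor} and \ref{middle} both apply, the zero of the latter is $O(k^{-4/5})$, so the two zeros coincide. They define a holomorphic function $u_k(q)$ on $\{k\ell>M\}$, with $u_k=k^{-2}g(Q)+O(\eta^3)$.

The rest of the disc is covered by the regions
\[
\{\omega e^{-\kappa/k}:\ \kappa\in\HH,\ m|1+\kappa|<2M\},\qquad m<M .
\]
They are disjoint, and $k\ell=m|1+\kappa|$ on them, because the lattice has covolume at least $2\pi/k$. In one such region, fix a base point in the connected part where $m|1+\kappa|>M$. There the zero $u_k$ has $y=O(1)$.

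By compactness, each segment from the base point splits into a bounded number of pieces, each lying in one neighbourhood from Lemma \ref{chart}. On such a piece, the zeros with $|y|\le\frac12k^{1/10}$ are simple and lie within $o(1)$ of $y_0+2\pi i\mathbb Z$, one near each of these points. So our zero continues along the piece, and $y$ changes by $O(\log k)$. The region is convex in $\kappa$, so $u_k$ extends holomorphically to it. Moreover
\begin{equation}\label{approx}
u_k(\omega e^{-\kappa/k})=\Phi_m(\kappa)+O\bigl(|\kappa/\gamma|\,k^{-1}\log k\bigr).
\end{equation}
By Lemma \ref{middle}, this holds for every fixed $m$ and all bounded $\kappa\in\HH$.

At $q=0$ only the terms $s=\pm\frac12$ survive, so $u_k(0)=0$. Proposition \ref{known} then shows that $e^{u_k}=w_k$. Finally, if $k\ell\le M$ and $|q-1|\ge1/(2k)$, then $w_k$ and $k^{-2}g(Q)$ are bounded. So the first formula of the theorem holds there too.
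\end{proof}

The same estimates and \eqref{cusp} show that $|1-1/w_k|\le C\eta^2$ in the whole disc.

\begin{proof}[Proof of Corollary \ref{cor}]
The product $\Pi=\prod_{k\ge k_0}(1+xq^{k-1}/(kw_k(q)))$ is holomorphic for $x\in\mathbb C$, $|q|<1$. By Proposition \ref{known}, the Taylor coefficients of $f/\Pi$ in $x$ of order at least $k_0$ vanish for $0<q<1$. Hence they vanish for all $q$. The zeros of $\Pi$ are simple zeros of $f$, so every multiple zero comes from a polynomial of degree less than $k_0$.
\end{proof}

\subsection{The Taylor coefficients}

On a circle $|q|=\text{const}$ with $\delta\le2$, we have $\ell=m|\delta+i(\arg q-\arg\omega)|$ for some $\omega$. Summing over $\omega$ gives, for $L\ge1$,
\begin{equation}\label{mean}
\int\eta^3\,d\arg q\le\frac C{k^3\delta^2},\qquad\int_{k\ell>L}\eta^3\,d\arg q\le\frac C{kL}.
\end{equation}
Let $n\le k$. Cauchy's formula on $|q|=e^{-1/n}$ shows that $a_{k,n}$, $\hat a_{k,n}$ and $[q^n]u_k$ all equal
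\begin{equation}\label{small}
\sigma(n)e^{-n/k}k^{-2}+O(n^2k^{-3}).
\end{equation}
Hence all three are positive for $n\le C_1k$.

Let $\Li$ denote the inverse Laplace transform, and put $P_m(t)=t\,\Li\Phi_m(t)$. Let $c_m(n)=\sum_\omega\omega^{n}$ be Ramanujan's sum over the primitive $m$-th roots of unity, so that $|c_m(n)|\le\varphi(m)$.

\begin{lemma}\label{ineq}
The sum $\sum_{m\ge1}c_m(n)P_m(t)$ has a positive lower bound that is uniform for $n\ge1$ and $t$ in any compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $\lambda=1/\beta-1$ and $\Delta=\lambda-\kappa=\lambda\gamma D$. Note that $D=\sum_{d:\,m\mid d}2\beta^2/(d^2-\beta^2)$. We have $tP_m=\Li\Phi_m''$, and $\beta(\kappa)$ is holomorphic at infinity. So \eqref{saddle} gives
\begin{equation}\label{res}
tP_m=t-\Res_{\beta=0}\frac{e^{t\kappa}}{\gamma^2}=\Res_{\beta=0}\frac{e^{t\lambda}(1-e^{-t\Delta})}{\gamma^2}.
\end{equation}
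Expanding to first order in $\Delta$, we get $P_m=2e^{-t}\sum_{d:\,m\mid d}(\cosh(t/d)-1)+R_m$, where
\begin{equation}\label{rem}
R_m=-t\Res_{\beta=0}\Bigl(\lambda^2D^2\int_0^1(1-s)e^{t(\lambda-s\Delta)}ds\Bigr).
\end{equation}
The sum $\sum_{m\mid d}c_m(n)$ equals $d$ if $d\mid n$, and $0$ otherwise. Hence
\begin{equation}\label{goal}
\sum_mc_m(n)P_m\ge(1-e^{-t})^2+R_1-E,\qquad E=\sum_{m\ge2}\varphi(m)|R_m| .
\end{equation}
We shall use $\sum\varphi(m)m^{-4}=\zeta(3)/\zeta(4)<1.11063$. The residue in \eqref{rem} may be computed on a line $\Re\lambda=x$, with $x\ge1$ if $m=1$ and $x\ge0$ otherwise. On such a line $|\lambda^2D^2\,d\beta|=|\gamma D|^2|d\lambda|$.

\emph{Step 1: $t\le1.2$.} Let $x\ge1$. Each term of
\[
\Delta=\sum_{d:\,m\mid d}\frac{2\lambda^2}{d^2(\lambda+1)(\lambda+1-1/d)(\lambda+1+1/d)}
\]
has argument at most $|\arg\lambda|$ in modulus. Indeed, $\arg(\lambda+a)$ lies between $\frac13\arg\lambda$ and $\arg\lambda$ for $0\le a\le2$. So $\Re\Delta\ge0$.

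Next, $\Re\frac1{\lambda(\lambda+2)}\ge-\frac1{29}$, as one checks on $\Re\lambda=1$. Since $\frac{1-\beta^2/d^2}{1-\beta^2}=1+\frac{1-d^{-2}}{\lambda(\lambda+2)}$, it follows that
\[
|\gamma D|\le\frac{29}{28}\cdot\frac{h^2}{3|1+\lambda||2+\lambda|}.
\]
Taking $x=3/t-3/2$, we obtain
\[
|R_1|+E\le\Bigl(\frac{29}{28}\Bigr)^2\frac{1.11063\,\pi^4\,te^{tx}}{36(1+x)(2+x)(3+2x)}\le1.25\,t^4e^{-3t/2}\le0.99\,t^2e^{-t}.
\]
As $t^2e^{-t}\le(1-e^{-t})^2$, this settles the range.

\emph{Step 2: bounds for $E$.} For $m\ge2$, $D$ is a power series in $\beta^2$ with positive coefficients. Their sum is $D_m=1-h\cot h$. We have $D_2=1$, $D_3<0.3955$, and $D_m\le3.434/m^2$ for $m\ge4$. Hence $\sum_{m\ge3}\varphi(m)D_m^2<0.59$.

On $\Re\lambda=0$ write $\lambda=i\tan\tau$, so that $\beta=e^{-i\tau}\cos\tau$. Then $\frac1{2\pi}\int|\gamma D|^2|d\lambda|\le D_m^2/16$. Separating the first term of the series for $D$ gives
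\[
-\Re\Delta\le\frac{\pi^2}{12}\max_\tau\bigl(\sin^2\tau\cos\tau\cos3\tau\bigr)+\Bigl(1-\frac{\pi^2}{12}\Bigr)\max_\tau\bigl(\sin^2\tau\cos^3\tau\bigr)<0.08,
\]
the two maxima being below $0.055$ and $0.186$. By log-convexity, $2\int_0^1(1-s)e^{sa}ds\le e^{0.37a}$ for $0\le a\le1$. Therefore
\begin{equation}\label{E1}
E\le0.05\,te^{0.03t}\qquad(t\le12).
\end{equation}

Now let $t\ge12$. For $m\ge3$ integrate \eqref{rem} over $|\beta|=1$. There $\mu=-\Re\lambda\ge0$ satisfies $|\lambda|^2=2\mu$ and $\Re\kappa\le-\mu(1-2D_m)\le0$. So
\[
|R_m|\le2D_m^2\sup_{a>0}\frac{1-(1+a)e^{-a}}a\le0.6D_m^2 .
\]
For $m=1,2$, compute the first residue in \eqref{res} on the two edges of the strip $0\le\Re\beta\le1$, indented to the left at $0$ and $1$. By \eqref{rek} the ends of the strip contribute nothing. On the right edge we may replace $e^{t\kappa}$ by $e^{t\kappa}-1$. For $m=2$ the indentation at $1$ contributes $t/2$. With $\theta(b)$ as in the proof of Lemma \ref{profile}, we find
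\begin{equation}\label{edges}
P_m=\frac1m-\frac1{\pi t}\int_0^\infty\frac{1-\cos t\theta(b)}{b^2}\,db+\epsilon_m\qquad(m=1,2),
\end{equation}
\[
|\epsilon_m|\le\frac1{2\pi t}\int_{\mathbb R}\frac{e^{t(1-2hb\coth hb)}}{1+b^2}\,db .
\]
This formula is valid for all $t>0$. For $m=2$ and $t\ge12$, the first integrand is at most $\min(t^2/2,2/b^2)$. So $\frac12-\frac2\pi\le P_2-\epsilon_2\le\frac12$, with $|\epsilon_2|\le e^{-t}/2t$. Also $0\le P_2-R_2\le\zeta(2)e^{-t/2}$. Hence $|R_2|\le0.501$, and
\begin{equation}\label{E2}
E\le0.86\qquad(t\ge12).
\end{equation}

\emph{Step 3: a bound for $P_1$.} For $m=1$ write
\[
\Theta(b)=-\theta(b)=b^3\sum_{j\ge1}\frac2{j^2+b^2}=\frac{\pi^2}3b^3\rho(b).
\]
The function $\Theta/b^2=\pi\coth\pi b-1/b$ increases, so $b\Theta'/\Theta\ge2$. By the Cauchy--Schwarz inequality,
\[
\frac{b\Theta'}\Theta=1+2\,\frac{\sum j^2(j^2+b^2)^{-2}}{\sum(j^2+b^2)^{-1}}\ge1+2\rho .
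\]
Together these give
\[
\frac{db}{b^2}=\frac{\Theta\rho^{1/3}}{b\Theta'}\Bigl(\frac{\pi^2}3\Bigr)^{1/3}\frac{d\Theta}{\Theta^{4/3}}\le2^{-4/3}\Bigl(\frac{\pi^2}3\Bigr)^{1/3}\frac{d\Theta}{\Theta^{4/3}}.
\]
We have $\frac1\pi\int_0^\infty(1-\cos t\Theta)\Theta^{-4/3}d\Theta=3t^{1/3}/\Gamma(1/3)$. In $\epsilon_1$ we use $\pi b\coth\pi b\ge\max(1,\pi|b|)$. Then \eqref{edges} yields
\[
1-P_1\le U(t):=0.662\,t^{-2/3}+\frac{(2t+1)e^{-t}}{2\pi^2t^2}.
\]

\emph{Step 4: $t\ge1.2$.} The right side of \eqref{goal} is at least $1-U-Y-E$, where
\[
Y=2e^{-t}\sum_{d\ge2}(\cosh(t/d)-1)\le2.58\,e^{-t/2}(1-e^{-t/2})^2\le0.645\,t^2e^{-t+t^2/48}.
\]
On each interval below, use the listed bound for $Y$ together with \eqref{E1}. The resulting bound for $U+Y+E$ is convex, so it is enough to evaluate it at the endpoints.
\[
\begin{array}{c|c|c}
\text{interval}&Y\le&\text{endpoint values at most}\\\hline
{[1.2,\,1.6]}&0.251\,t&0.986,\ \ 0.987\\
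{[1.6,\,5]}&0.383&0.968,\ \ 0.901\\
{[5,\,12]}&2.58\,e^{-t/2}&0.729,\ \ 0.993
\end{array}
\]
For $t\ge12$ we have $U+Y\le0.133$, and \eqref{E2} applies. So $1-U-Y-E\ge0.007$ for all $t\ge1.2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Put $t=n/k\ge C_1$. Apply Cauchy's formula on $|q|=e^{-1/n}$ to $w_k-1-k^{-2}g(Q)$. By Theorem \ref{main} and \eqref{mean}, the part where $k\ell>L$ contributes $O(1/kL)$. The rest consists of finitely many arcs $q=\omega e^{-\kappa/k}$ with $\Re\kappa=1/t$. On them we use \eqref{approx} and \eqref{gQ}. Near $q=1$ the resulting error is $O(|\kappa|^{-1/3}k^{-1}\log k)$ by \eqref{cusp}, which is integrable.

Let $k\to\infty$ and then $L\to\infty$, using Lemma \ref{profile}(b) to complete the sums and integrals. Uniformly for $t\ge C_1$, we get
\[
ka_{k,n}=\frac{\sigma(n)}nte^{-t}+\sum_mc_m(n)S_m(t)+o(1),
\]
where
\[
S_m=\Li\Bigl(e^{\Phi_m}-1-\frac{h^2}{6(1+\kappa)^2}\Bigr).
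\]
For $m\ge2$ the function in parentheses is $O((m|1+\kappa|)^{-4})$ on $\overline\HH$. So $S_m=O(m^{-4})$, and $S_m(t)\to0$ as $t\to\infty$ by the Riemann--Lebesgue lemma. For $m=1$ it becomes integrable on the imaginary axis after we subtract $1/(e\kappa(1+\kappa))$. So $S_1(t)\to1/e$. Hence there is a constant $T$ such that $a_{k,n}>0$ for all large $k$ and all $n\ge Tk$.

Now apply the same computation to $u_k-k^{-2}g(Q)$, and use Ramanujan's identity $\frac{\pi^2}6\sum_m c_m(n)m^{-2}=\sigma(n)/n$. Uniformly for $C_1\le t\le T$,
\[
n[q^n]u_k=\sum_mc_m(n)P_m(t)+o(1).
\]
By Lemma \ref{ineq} and \eqref{small}, $[q^n]u_k>0$ for all $n\le Tk$. Since $w_k=e^{u_k}$, also $a_{k,n}>0$ for these $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Positivity for $n\le C_1k$ follows from \eqref{small}. Suppose the second assertion fails. Then along some sequence $k\to\infty$ there are $T_k\to\infty$ with $\hat a_{k,n}\ge0$ for all $n\le T_kk$.

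The bound $|1-1/w_k|\le C\eta^2$, together with \eqref{mean} and Parseval's identity, gives $\sum_n\hat a_{k,n}^2=O(1/k)$. By the Cauchy--Schwarz inequality, $\sum_{n>T_kk}|\hat a_{k,n}|e^{-n\kappa/k}\to0$ for each $\kappa>0$. Put $\Psi_m=1-e^{-\Phi_m}$. Theorem \ref{main}, with $\omega=1$ and $\omega=-1$, now shows that
\[
\sum_{\substack{n\le T_kk\\(-1)^n=\pm1}}\hat a_{k,n}e^{-n\kappa/k}\longrightarrow\frac{\Psi_1(\kappa)\pm\Psi_2(\kappa)}2\qquad(\kappa>0).
\]
A pointwise limit of Laplace transforms of positive measures is again such a transform \cite[XIII.1]{feller}. So there are positive measures $\mu_\pm$ on $[0,\infty)$ with
\[
\Psi_1(\kappa)=\int e^{-\kappa t}\,d(\mu_++\mu_-),\qquad\Psi_2(\kappa)=\int e^{-\kappa t}\,d(\mu_+-\mu_-).
\]
By \eqref{cusp}, $\Psi_1(\epsilon)=1-e\epsilon+O(\epsilon^{5/3})$ as $\epsilon\downarrow0$. Thus $\mu=\mu_++\mu_-$ has mass $1$ and mean $e$, the two formulas extend to $\overline\HH$, and
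\[
\int(e^{-\epsilon t}-1+\epsilon t)\,d\mu=O(\epsilon^{5/3}).
\]
This integrand is nonnegative and $|\mu_+-\mu_-|\le\mu$. Hence, for some constant $B_1$,
\begin{equation}\label{smooth}
\Psi_2(i\theta_0+\epsilon)=\Psi_2(i\theta_0)+B_1\epsilon+O(\epsilon^{5/3}).
\end{equation}

On the other hand, by Lemma \ref{profile}(a), $d\kappa/d\gamma$ has a simple zero at $\gamma=ib_0$. So $\gamma(i\theta_0+\epsilon)=ib_0+B_2\epsilon^{1/2}+O(\epsilon)$ with $B_2\ne0$. By \eqref{saddle}, $\Psi_2'=e^{-\Phi_2}(1/\gamma-1-1/\kappa)$. Therefore $\Psi_2(i\theta_0+\epsilon)$ contains a nonzero term of order $\epsilon^{3/2}$. Since $3/2<5/3$, this contradicts \eqref{smooth}.
\end{proof}

\end{document}
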